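\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,scale=0.77]{geometry}
\def\G{\mathcal G}
\def\Gh{{\widehat \G}}
\def\S{\mathcal S}
\def\F{\mathcal F}
\def\L{\mathcal L}
\def\Res{\mathcal R}
\def\D{\mathbb D}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\i{\mathrm i}
\def\d{\mathrm d}
\def\I{\mathrm I}
\def\rd{{\rho,\delta}}
\def\jx{\langle\xi\rangle}
\def\eps{\varepsilon}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\trace}{trace}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Sharp global functional calculus on compact Lie groups}
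\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35S05; Secondary 22E30, 47A60}
\keywords{Functional calculus, pseudo-differential operators, compact Lie groups,
G{\aa}rding inequality, Fefferman--Phong inequality}

\begin{abstract}
We study functions of operators with matrix symbols of type $(\rho,\delta)$ on a
compact Lie group. The holomorphic calculus of elliptic sectorial operators is
shown to hold exactly when $\delta\le\rho$ and $\delta<1$. We then remove the
ellipticity assumption, pass from holomorphic to smooth functions of positive
operators, and find the optimal type of the resulting operators. We also show that
the G{\aa}rding inequality fails for $\rho=\delta$, and that the Fefferman--Phong
inequality fails on every non-abelian connected compact Lie group.
\end{abstract}

\maketitle

\section{Introduction}

Seeley \cite{Seeley} proved that complex powers of an elliptic operator $A$ are
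pseudo-differential by integrating a parametrix of $A-\lambda$ along a contour. His
method was carried over to hypoelliptic symbols by Kumano-go and Tsutsumi \cite{KT},
Buzano and Nicola \cite{BN}, and Bilyj, Schrohe and Seiler \cite{BSS}. It rests on
asymptotic expansions, so in classes of type $(\rd)$ it requires $\delta<\rho$.
Another method, due to Beals \cite{Beals}, recognises a pseudo-differential operator
by its commutators. On $\R^n$ it gives spectral invariance also for $\rho=\delta$,
see \cite{Beals,Ueberberg}, and Bony \cite{Bony} derived from it a functional
calculus in Weyl--H\"ormander classes. For smooth functions of classical elliptic
operators see Strichartz \cite{Strichartz}, and for complex powers on Heisenberg
manifolds see Ponge \cite{Ponge}.

On a compact Lie group $\G$ the matrix symbols of Ruzhansky and Turunen \cite{RT}
define operator classes $\Psi^m_\rd$ for all $0\le\rho,\delta\le1$. Their functional
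calculus was developed by Ruzhansky and Wirth \cite{RW}. They assumed that
$\delta<\rho$, that the symbol of $A\in\Psi^m_\rd$ is parameter-elliptic, and that
$F$ is holomorphic with $|F(\lambda)|\le C|\lambda|^s$, $s<0$. They then constructed
$F(A)\in\Psi^{ms}_\rd$, up to a smoothing operator, from a parametrix. Later Fischer
\cite{Fischer} proved that the classes form a calculus for $\delta\le\rho$,
$\delta<1$, characterised them by commutators, and treated functions of the
Laplacian. Cardona and Ruzhansky \cite{CR} extended the construction of \cite{RW} to
classes defined by a sub-Laplacian, which we do not consider here. Fischer and
Mikkelsen \cite{FM} obtained a smooth semiclassical calculus on nilmanifolds.

In this paper we ask how far each of the three assumptions of \cite{RW} can be
relaxed. We begin with holomorphic functions. Let $\delta\le\rho$ and $\delta<1$,
and let $A\in\Psi^m_\rd$ be sectorial on $L^2(\G)$ with domain contained in
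$H^{m-\ell}$, where $0\le\ell<m$ and $2\ell\le\rho-\delta$. Theorem \ref{thm:hol}
states that the operator $F(A)$ itself satisfies
\begin{equation}\label{eq:i1}
 F(A)\in\Psi^{\mu}_{\rho-\ell,\delta+\ell},\qquad \mu=\max\{sm,s(m-\ell)\},
\end{equation}
for every real $s$, except when $s=0<\ell$. For $\ell=0$ this extends the theorem of
\cite{RW} to $\rho=\delta$ and includes a bounded $H^\infty$-calculus.

Our main result, Theorem \ref{thm:main}, concerns smooth functions of positive
operators. Its only assumption on $A\in\Psi^m_\rd$ is
\begin{equation}\label{eq:pos}
 (Au,u)\ge c\|u\|^2_{H^{(m-\ell)/2}},\qquad u\in C^\infty(\G),
\end{equation}
for some $c>0$ and $0\le\ell\le m$. Thus $\ell=0$ is the elliptic case, while
$\ell=m$ means only that $A\ge c$. The function may oscillate: we ask that
$|F^{(k)}(\lambda)|\le C_k\lambda^{s-k(1-\theta)}$ for some $0\le\theta\le1$. Put
\begin{equation}\label{eq:eps}
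 \eps=\max\Big\{\theta m,\ \frac\ell2+\theta(m-\ell)\Big\}.
\end{equation}
We prove that
\begin{equation}\label{eq:i2}
 F(A)\in\Psi^\mu_{\rho-\eps,\delta+\eps}\qquad\text{if }\
 2\eps\le\rho-\delta\ \text{ and }\ \delta<1.
\end{equation}
No hypoellipticity condition is imposed on the derivatives of the symbol. Positivity
takes its place, through an operator form of Glaeser's inequality \cite{Glaeser},
and this is why the loss in \eqref{eq:i2} is half of that in \eqref{eq:i1} when
$\theta=0$. The endpoint $2\eps=\rho-\delta$ is included. It occurs for all sums of
squares of vector fields of step two. For functions of symbols the same result holds
with no relation between $\rho$ and $\delta$ (Theorem \ref{thm:symb}).

These statements are optimal on every connected group. The holomorphic calculus
fails for $\delta>\rho$ and for $\delta=1$. The types in \eqref{eq:i1} and
\eqref{eq:i2} cannot be improved, whatever order is allowed. If $2\eps>\rho-\delta$,
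then no class of type $(\rho'',\delta'')$ with $\delta''\le\rho''$ contains all the
operators $F(A)$. For $\rho=\delta$, parameter-ellipticity of the symbol no longer
suffices, so the hypothesis has to be placed on the operator. Finally, an example on
$\mathrm{SU}(2)$ shows that the exception $s=0<\ell$ in \eqref{eq:i1} cannot be
removed. We do not determine for which groups and types this exception is needed.
For $2\eps>\rho-\delta$ we bound the order of $F(A)$ when $\delta+\eps<1$, but we do
not claim that this bound is best possible.

It is natural to ask whether \eqref{eq:pos} can be read off from the symbol. The
sharp G{\aa}rding inequality \cite{RTG,CFR} does this for $\ell<\rho-\delta$. We show
that it cannot be done for $\ell=\rho-\delta$ in general. In particular, every
non-abelian connected $\G$ carries a second order differential operator which has a
non-negative matrix symbol and is not bounded below. Hence the inequality of
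Fefferman and Phong \cite{FP} has no analogue for matrix symbols. For systems on
$\R^n$ its failure was found by Brummelhuis \cite{Brummelhuis}.

The paper is organised as follows. Section \ref{sec:pre} recalls matrix symbols and
their relation to commutators. Section \ref{sec:res} deals with resolvents, and
Section \ref{sec:fun} with functions of symbols and operators. Optimality is proved
in Section \ref{sec:opt}, and lower bounds are discussed in Section \ref{sec:gar}.
The localisation lemmas used along the way are collected in Section \ref{sec:app}.

\section{Preliminaries about matrix symbols and commutators}\label{sec:pre}

Let $\G$ be a compact Lie group of dimension $n\ge1$ with a bi-invariant metric. Let
$Y_1,\dots,Y_n$ be an orthonormal basis of right-invariant vector fields, and put
$\L=\sum Y_j^2$ and $J=(1-\L)^{1/2}$. For $[\xi]\in\Gh$, the operator $J$ acts by a
scalar $\jx$ on the space $\mathcal H_\xi$ of matrix coefficients of $\xi$. We write
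$\Pi_I$ for the spectral projection of $J$ onto a set $I$. The symbol $\|\cdot\|$
denotes the $L^2$-norm or an operator norm, and $\|u\|_t=\|J^tu\|$. An operator has
\emph{Sobolev order} $m$ if it is bounded from $H^t$ to $H^{t-m}$ for every $t$. We
put $t_+=\max\{t,0\}$.

\subsection{Symbols and differences}
The symbol of an operator $A$ is $\sigma_A(x,\xi)=\xi(x)^*(A\xi)(x)$, and
\[
 Af(x)=\Op(\sigma_A)f(x)=\sum_{[\xi]\in\Gh}d_\xi
 \trace\big(\xi(x)\sigma_A(x,\xi)\widehat f(\xi)\big).
\]
Equivalently, $A$ has the kernel $k_x(z^{-1}x)$, where
$\widehat{k_x}=\sigma_A(x,\cdot)$. If $B$ is left-invariant, then
$\sigma_{AB}=\sigma_A\sigma_B$ and $\|B\|=\sup_\xi\|\sigma_B(\xi)\|$.

Fix a faithful real orthogonal representation $\eta$. The difference operator
$\triangle_{ij}$ multiplies $k_x(y)$ by $(\eta(y)-\I)_{ij}$, and $\D^\beta$ denotes
a product of $|\beta|$ such operators. By the finite Leibniz rule \cite{RTW},
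$\D^\beta(\sigma\tau)$ is a linear combination of terms
$\D^\gamma\sigma\,\D^{\gamma'}\tau$ with $|\gamma|+|\gamma'|\ge|\beta|$.

\begin{df}
For $0\le\rho\le1$ and $\delta\ge0$, the class $\S^m_\rd$ consists of the symbols with
\[
 \|Y^\alpha\D^\beta\sigma(x,\xi)\|\le C_{\alpha\beta}\jx^{m-\rho|\beta|+\delta|\alpha|}
\]
for all $\alpha,\beta$. We put $\Psi^m_\rd=\Op\S^m_\rd$ and
$\Psi^\infty_\rd=\bigcup_m\Psi^m_\rd$.
\end{df}

These are the classes of \cite{RW}, and they do not depend on $\eta$. Indeed, a
smooth function vanishing at the identity $e$ is a combination of the
$(\eta-\I)_{ij}$ with smooth coefficients, and multiplying $k_x$ by a smooth function
does not raise the order of a symbol \cite[Lemma 7.1]{RW}. We may therefore enlarge
$\eta$ when convenient.

Put $|\xi|=(\jx^2-1)^{1/2}$. If $\xi''$ occurs in $\xi\otimes\xi'$, then the triangle
inequality for the vectors $(\d(\xi\otimes\xi')(Y_j)v)_j$ gives
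\begin{equation}\label{eq:band}
 \big||\xi|-|\xi'|\big|\le|\xi''|\le|\xi|+|\xi'|.
\end{equation}
So multiplication by $\eta_{ij}$ shifts the spectrum of $J$ by a bounded amount, and
$\D^\beta\sigma(x,\xi)$ depends only on those $\sigma(x,\xi')$ with
$|\langle\xi'\rangle-\jx|\le C|\beta|$.

\subsection{Commutators}
Let $q_1,q_2,\dots$ be the entries of $\eta$. A \emph{word} $W$ is a finite sequence
of letters $q_k$ and $Y_j$. We always write $a$ for the number of its letters $q_k$
and $b$ for the number of its letters $Y_j$, and we put $|W|=a+b$. The corresponding
iterated commutator with $A$ is $\ad^WA$. Since $Y_jq_k$ is a linear combination of
the entries of $\eta$, each $\ad^W$ is a linear combination of operations
$\ad_q^\beta\ad_Y^\alpha$ with $|\beta|=a$ and $|\alpha|\le b$.

The definition of the symbol, and the identity
$\eta(x)-\eta(z)=-\eta(x)(\eta(z^{-1}x)^T-\I)$, give
\begin{equation}\label{eq:comm}
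 \sigma_{[Y_j,A]}=Y_j\sigma_A,\qquad
 \sigma_{[\eta_{kj},A]}=-\sum_i\eta_{ki}(x)\,\triangle_{ji}\sigma_A .
\end{equation}
The second relation can be inverted, since $\eta(x)$ is orthogonal. Thus the symbols
$Y^\alpha\D^\beta\sigma_A$ and the symbols of the operators $\ad^WA$ are combinations
of each other with smooth coefficients. In these combinations $|\beta|=a$, and the
number of vector fields does not increase. In particular, $A\in\Psi^m_\rd$ if and
only if $\|\sigma_{\ad^WA}(x,\xi)\|\le C_W\jx^{m-\rho a+\delta b}$ for all $W$.

For $\psi\in C_c^\infty(0,\infty)$, the operators $R^t\psi(J/R)$, $R\ge1$, are
bounded in H\"ormander's class of order $t$ and type $(1,0)$, see
\cite[Chapter XII]{Taylor}. They commute with the $Y_j$. Hence
\begin{equation}\label{eq:cut}
 \|\ad^W\psi(J/R)\|\le C_WR^{-a}.
\end{equation}
We fix $\varphi\in C_c^\infty(\frac12,2)$ with
$\sum_{j\in\mathbb Z}\varphi(2^{-j}t)=1$ for $t>0$. We also fix
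$\chi\in C_c^\infty(\frac1{32},32)$ with $0\le\chi\le1$ and $\chi=1$ on
$[\frac1{16},16]$. Put $\varphi_R=\varphi(J/R)$ and $\chi_R=\chi(J/R)$. Then
$\sum\varphi_R=\I$, summed over $R=1,2,4,\dots$.

Part (3) of the next proposition is the form of Beals' theorem given by Fischer
\cite{Fischer} for connected groups. We need the dyadic statements (1) and (2) as
well, so we give a proof in Section \ref{sec:app}.

\begin{prop}\label{prop:beals}
Let $0\le\rho,\delta\le1$, and consider the estimates
\begin{equation}\label{eq:dy}
 \|\ad^WT_R\|\le C_WR^{m-\rho a+\delta b}\qquad\text{for all }W.
\end{equation}
\begin{enumerate}
\item If smoothing operators $T_R=T_R\Pi_{[R/2,2R]}$, $R=1,2,4,\dots$, satisfy
\eqref{eq:dy}, then $\sum T_R\in\Psi^{m+\frac n2(\delta-\rho)_+}_\rd$.
\item If $\delta\le\rho$, $A\in\Psi^m_\rd$ and $\psi\in C_c^\infty(0,\infty)$, then
$T_R=A\psi(J/R)$ satisfies \eqref{eq:dy} for all $R\ge1$.
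\item If $\delta\le\rho$ and $\delta<1$, then $A\in\Psi^m_\rd$ if and only if every
$\ad^WA$ has Sobolev order $m-\rho a+\delta b$.
\end{enumerate}
In each statement, finitely many of the constants in the hypothesis control each
constant in the conclusion.
\end{prop}

By (3), when $\delta\le\rho$ and $\delta<1$ the classes are closed under adjoints and
compositions, and orders add under composition.

\section{Sectorial operators and their resolvents}\label{sec:res}

Let $\Lambda\subset\C$ be a closed sector with vertex $0$ and opening angle in
$(0,2\pi)$. Let $\Omega$ be the union of $\Lambda$ and a closed disc centred at $0$.

\begin{df}\label{df:sect}
Let $0\le\ell<m$. An operator $A\in\Psi^m_\rd$ is \emph{sectorial with loss $\ell$}
if there is a space $\mathcal D$, with $H^m\subset\mathcal D\subset H^{m-\ell}$, such
that $A-\lambda:\mathcal D\to L^2$ is bijective for all $\lambda\in\Omega$, and
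$\Res_\lambda=(A-\lambda)^{-1}$ satisfies $\|\Res_\lambda\|\le C(1+|\lambda|)^{-1}$.
\end{df}

The closed graph theorem and the identity
$\Res_\lambda=\Res_0(\I+\lambda\Res_\lambda)$ show that $\Res_\lambda$ is then
uniformly bounded from $L^2$ to $H^{m-\ell}$.

\begin{thm}\label{thm:res}
Let $0\le\delta\le\rho\le1$, $\delta<1$ and $2\ell\le\rho-\delta$. Put
$\rho'=\rho-\ell$ and $\delta'=\delta+\ell$. If $A\in\Psi^m_\rd$ is sectorial with
loss $\ell$, then, uniformly in $\lambda\in\Omega$,
\begin{equation}\label{eq:res}
 \|Y^\alpha\D^\beta\sigma_{\Res_\lambda}(x,\xi)\|\le C_{\alpha\beta}
 \big(|\lambda|+\jx^{m-\ell}\big)^{-1}\jx^{-\rho'|\beta|+\delta'|\alpha|}.
\end{equation}
\end{thm}

\begin{proof}
{\sl Part 1.} We first show that, for all $t\in\R$ and $\lambda\in\Omega$,
\begin{equation}\label{eq:scale}
 (1+|\lambda|)\|\Res_\lambda f\|_t+\|\Res_\lambda f\|_{t+m-\ell}\le C_t\|f\|_t .
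\end{equation}
By interpolation we may assume that $t$ is a non-zero even integer. The identity
\begin{equation}\label{eq:lap}
 [\L,T]=\sum_j\big([Y_j,[Y_j,T]]+2[Y_j,T]Y_j\big)
\end{equation}
shows that $[J^2,A]$ has Sobolev order $m+1+\delta$. Hence $A_t=J^tAJ^{-t}=A+B_t$,
where $B_t$ has Sobolev order $m-1+\delta<m-\ell$. It follows that $B_t\Res_\lambda$
is compact on $L^2$ and depends continuously on $\lambda$. By interpolation between
the two bounds for $\Res_\lambda$, its norm tends to $0$ as $\lambda\to\infty$. On
$\mathcal D$ we have $A_t-\lambda=(\I+B_t\Res_\lambda)(A-\lambda)$.

Note that $\ell<2$. Let $t\ge2$, and suppose that $(A_t-\lambda)v=0$ with
$v\in\mathcal D$. Then $J^{-t}v\in H^m$ lies in the kernel of $A-\lambda$, so $v=0$.
Let $t\le-2$ and $f\in L^2$. Then $v=J^t\Res_\lambda f\in H^m$ solves
$(A_t-\lambda)v=J^tf$, so $A_t-\lambda$ has dense range. In both cases the Fredholm
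alternative shows that $\I+B_t\Res_\lambda$ is invertible, and the inverse is bounded
uniformly on $\Omega$. Moreover,
$J^t\Res_\lambda f=\Res_\lambda(\I+B_t\Res_\lambda)^{-1}J^tf$ for smooth $f$. This
proves \eqref{eq:scale}.

\medskip\noindent{\sl Part 2.} By Part 1, $\Res_\lambda$ inverts $A-\lambda$ on
$C^\infty(\G)$. For $|W|\ge1$, the operator $\ad^W\Res_\lambda$ is therefore a signed
sum of products
\begin{equation}\label{eq:prod}
 \Res_\lambda(\ad^{W_1}A)\Res_\lambda\cdots(\ad^{W_k}A)\Res_\lambda,
\end{equation}
where $W$ is split into non-empty subwords $W_1,\dots,W_k$. The factor
$(\ad^{W_i}A)\Res_\lambda$ has Sobolev order
$\ell-\rho a_i+\delta b_i\le-\rho'a_i+\delta'b_i$, uniformly in $\lambda$. We
estimate the first factor $\Res_\lambda$ by either half of \eqref{eq:scale}. Since
$\delta'\le\rho'$ and $\delta'<1$, Proposition \ref{prop:beals}(3) applies. It shows
that $\Res_\lambda$ is bounded in $\Psi^{\ell-m}_{\rho',\delta'}$ and that
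$(1+|\lambda|)\Res_\lambda$ is bounded in $\Psi^0_{\rho',\delta'}$. Together these
give \eqref{eq:res}.
\end{proof}

\begin{rem}
The same proof works for $m=\ell=0$ and $\lambda$ in a compact part of the resolvent
set. Thus $\Psi^0_\rd$ is closed under inversion in the bounded operators on $L^2$,
and under the Riesz--Dunford calculus, whenever $\delta\le\rho$ and $\delta<1$.
\end{rem}

\begin{rem}\label{rem:RW}
The operators of \cite{RW} are covered. Let $\delta<\rho$ and let $\sigma_A$ be
parameter-elliptic. This means that $\tau_\lambda=(\sigma_A-\lambda)^{-1}$ satisfies
$\|\tau_\lambda\|\le C(|\lambda|+\jx^m)^{-1}$ for $\lambda\in\Lambda$ and all but
finitely many $\xi$. Put $\gamma=\min\{1,(\rho-\delta)/m\}$. By
\cite[Theorem 3.1]{RW}, for large $\lambda\in\Lambda$ the symbols $\tau_\lambda$,
$|\lambda|^\gamma\tau_\lambda$ and $\lambda\tau_\lambda$ are bounded in
$\S^{-m}_\rd$, $\S^{-m(1-\gamma)}_\rd$ and $\S^0_\rd$, respectively. By the
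composition formula, $\Op(\tau_\lambda)$ inverts $A-\lambda$ from either side up to an
error which is $O(|\lambda|^{-\gamma})$ in $\Psi^0_\rd$. So the condition of
Definition \ref{df:sect} holds with $\ell=0$ for large $\lambda$. The finitely many
eigenvalues in $\Omega$ have smoothing Riesz projections, by ellipticity. Hence they
can be moved out of $\Omega$ by a smoothing perturbation of $A$.
\end{rem}

\section{Functions of symbols and operators}\label{sec:fun}

Throughout this section $\mu=\max\{sm,s(m-\ell)\}$.

\subsection{Holomorphic functions of operators}
Let $F$ be holomorphic in $\C\setminus\Omega$ and continuous up to the boundary
$\Gamma$, with $|F(\lambda)|\le C_F|\lambda|^s$. We orient $\Gamma$ so that $\Omega$
lies on its right. For $s<0$ put
\begin{equation}\label{eq:dunford}
 F(A)=\frac{\i}{2\pi}\int_\Gamma F(\lambda)\Res_\lambda\,\d\lambda .
\end{equation}
For $s\ge0$ put $F(A)=A^k(\lambda^{-k}F)(A)$ on $C^\infty(\G)$, with an integer
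$k>s$. This is the usual calculus of sectorial operators, and it is multiplicative
\cite{Haase}.

\begin{thm}\label{thm:hol}
Under the assumptions of Theorem \ref{thm:res}, let $s\ne0$ or $\ell=0$. Then
$F(A)\in\Psi^\mu_{\rho-\ell,\delta+\ell}$, and each seminorm of $F(A)$ is at most a
constant times $C_F$. If $s=0<\ell$, then
$F(A)\in\Psi^\gamma_{\rho-\ell,\delta+\ell}$ for every $\gamma>0$.
\end{thm}

\begin{proof}
For $-1<s<0$ we insert \eqref{eq:res} in \eqref{eq:dunford} and use
\[
 \int_\Gamma|\lambda|^s\big(|\lambda|+\jx^{m-\ell}\big)^{-1}|\d\lambda|
 \le C\jx^{s(m-\ell)} .
\]
For $0<s<1$ the integrand is $\lambda^{-1}F(\lambda)A\Res_\lambda$. The operators
$A\Res_\lambda=\I+\lambda\Res_\lambda$ are bounded in $\Psi^0_{\rho',\delta'}$, and
the operators $\lambda A\Res_\lambda$ are bounded in $\Psi^m_{\rho',\delta'}$. The
claim now follows from
\[
 \int_\Gamma|\lambda|^{s-1}\min\{1,\jx^m/|\lambda|\}\,|\d\lambda|\le C\jx^{sm}.
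\]
Any $s\neq0$ can be written as $s_0\pm k/2$, where $k\ge0$ is an integer,
$0<|s_0|<1$, and both $s_0$ and $\pm$ have the sign of $s$. Then
$F(A)=(\lambda^{\mp k/2}F)(A)\,(A^{\pm1/2})^k$, and the orders add up to $\mu$.
Finally, for $s=0$ and $0<\gamma<1$, the operator
$F(A)=(\lambda^{-\gamma}F)(A)A^\gamma$ has order $\gamma\ell$.
\end{proof}

\subsection{Smooth functions of bounded operators}
For $s\in\R$ and $0\le\theta\le1$, let $\F^s_\theta$ be the space of all
$F\in C^\infty(\R)$ with
\[
 |F^{(k)}(\lambda)|\le C_k(1+|\lambda|)^{s-k(1-\theta)},\qquad k\ge0 .
\]
A model is $\lambda^se^{\i\lambda^\theta}$ for large $\lambda$.

Fix $c>0$. We write $z=t+\i y$ and $h=t^{1-\theta}$, and note that
$1\lesssim h\lesssim t$ for $t\ge c/2$. Fix $\vartheta\in C_c^\infty(-1,1)$ equal to
$1$ near $0$. For $F\in\F^s_\theta$ with compact support in $[c/2,\infty)$ put
$\widetilde F(z)=\vartheta(y/h)\sum_{k\le N}F^{(k)}(t)(\i y)^k/k!$. This function is
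supported in $|y|\le h$, and
\begin{equation}\label{eq:aa}
 |\bar\partial\widetilde F(z)|\le C_N\,t^sh^{-1}(|y|/h)^N,
\end{equation}
where $C_N$ is controlled by seminorms of $F$ in $\F^s_\theta$. For self-adjoint $H$
and $N\ge1$ we have the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS}
\begin{equation}\label{eq:HS}
 F(H)=\frac1\pi\iint\bar\partial\widetilde F(z)(H-z)^{-1}\,\d t\,\d y .
\end{equation}

Now let $U_j(\tau)$ be finitely many one-parameter unitary groups on a Hilbert space.
Let $D_jT$ be the derivative of $U_j(\tau)TU_j(-\tau)$ at $\tau=0$, taken in the
operator norm. We write $D^W$ for a product of $|W|$ of these derivations. The next
lemma is the basic estimate of the paper.

\begin{lem}\label{lem:key}
Let $c\le L\le M$, and let $H$ be a self-adjoint operator with $L\le H\le M$. Assume
that all $D^WH$ exist and that $\|D^WH\|\le C_WM$. Put
$E=\max\{M^\theta,(M/L)^{1/2}L^\theta\}$. Then
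\begin{align}
 \|D^W(H-z)^{-1}\|&\lesssim|y|^{-1}(Eh/|y|)^{|W|},
   &&t\ge c/2,\quad 0<|y|\le h,\label{eq:k1}\\
 \|D^WF(H)\|&\lesssim\max\{L^s,M^s\}\,E^{|W|},&&F\in\F^s_\theta.\label{eq:k2}
\end{align}
The implied constants depend only on $W$, $c$, $s$, $\theta$, and on finitely many of
the constants $C_{W'}$ and of the seminorms of $F$.
\end{lem}

\begin{proof}
For the empty word both estimates follow from the spectral theorem. Let $|W|\ge1$.

\medskip\noindent{\sl Step 1.} The operator $U_j(\tau)HU_j(-\tau)$ is positive. By
Taylor's formula, $H+\tau D_jH+C\tau^2M\ge0$ for all real $\tau$. For $0<\nu\le2M$ we
choose $\tau=\pm(\nu/M)^{1/2}$ and obtain
\[
 \pm D_jH\le(M/\nu)^{1/2}(H+C\nu).
\]
Put $P_\nu=(1+H/\nu)^{1/2}$. It follows that
\begin{equation}\label{eq:glaeser}
 \|P_\nu^{-1}(D^WH)P_\nu^{-1}\|\lesssim\nu(M/\nu)^{|W|/2}
\end{equation}
for $|W|=1$. For $|W|\ge2$ the same estimate follows from $\|D^WH\|\lesssim M$.

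\medskip\noindent{\sl Step 2.} Write $\Res_z=(H-z)^{-1}$ and expand $D^W\Res_z$ as in
\eqref{eq:prod}. Suppose first that $L/2\le t\le2M$. Then
\[
 e_t:=(M/t)^{1/2}t^\theta\lesssim E,\qquad
 \|P_t\Res_zP_t\|\le\sup_{\lambda\ge0}\frac{1+\lambda/t}{|\lambda-z|}\lesssim\frac1{|y|}.
\]
We insert $P_tP_t^{-1}$ on both sides of each factor $D^{W_i}H$ and apply
\eqref{eq:glaeser} with $\nu=t$. A product with $k\le|W|$ such factors contributes
$(M/t)^{|W|/2}(t/|y|)^k|y|$. Since $|y|\lesssim t$ and $(M/t)^{1/2}t=e_th$, we get
\begin{equation}\label{eq:bil}
 |((D^W\Res_z)u,v)|\lesssim(e_th/|y|)^{|W|}\,|y|\,
 \|P_t\Res_zu\|\,\|P_t\Res_{\bar z}v\| .
\end{equation}
As $\|P_t\Res_z\|\lesssim1/|y|$, this gives \eqref{eq:k1} for these $t$. If $t<L/2$,
we take $\nu=L$ and use $\|P_L\Res_zP_L\|\le4/L$. This gives
$\|D^W\Res_z\|\lesssim L^{-1}(M/L)^{|W|/2}$. If $t>2M$, then $\|\Res_z\|\le2/t$, and so
$\|D^W\Res_z\|\lesssim1/t$. Both bounds imply \eqref{eq:k1}.

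\medskip\noindent{\sl Step 3.} We multiply $F$ by a cut-off which equals $1$ on
$[L,M]$, is supported in $[L/2,2M]$, and has $k$-th derivative $O(\lambda^{-k})$. This
does not change $F(H)$. Take $N=|W|+1$ in \eqref{eq:aa}. By \eqref{eq:k1} we may
differentiate \eqref{eq:HS} under the integral sign, and \eqref{eq:bil} gives
\[
 |((D^WF(H))u,v)|\lesssim\max\{L^s,M^s\}E^{|W|}
 \int_{L/2}^{2M}\!\!\int_{|y|\le h}\frac{e_t}{E}\,\frac{y^2}{h^2}\,
 \|P_t\Res_zu\|\,\|P_t\Res_{\bar z}v\|\,\d y\,\d t .
\]
By the Cauchy--Schwarz inequality and the spectral theorem, it remains to bound,
uniformly in $\lambda\in[L,M]$, the quantity
\[
 \int_{L/2}^{2M}\!\!\int_{|y|\le h}\frac{e_t}{E}\,\frac{y^2}{h^2}\,
 \frac{1+\lambda/t}{(\lambda-t)^2+y^2}\,\d y\,\d t
 \le2\int_{L/2}^{2M}\frac{e_t}{E}\,\frac{h(1+\lambda/t)}{(\lambda-t)^2+h^2}\,\d t .
\]
For $\lambda/2\le t\le2\lambda$ we have $h\asymp\lambda^{1-\theta}$, so this part of
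the integral is $O(1)$. For $t<\lambda/2$ the integrand is $O(1/\lambda)$. For
$t>2\lambda$ it is $O(E^{-1}M^{1/2}t^{-3/2})$, which integrates to
$O(E^{-1}(M/L)^{1/2})=O(1)$. This proves \eqref{eq:k2}.
\end{proof}

From now on $m\ge0$ and $0\le\ell\le m$, the number $\eps$ is given by
\eqref{eq:eps}, and
\[
 \rho'=(\rho-\eps)_+,\qquad\delta'=\delta+\eps .
\]
We shall apply the lemma with $L\asymp R^{m-\ell}$ and $M\asymp R^m$. Then
$E\asymp R^\eps$ and $\max\{L^s,M^s\}\asymp R^\mu$.

\subsection{Smooth functions of symbols}
The following theorem extends \cite[Theorem 4.2]{RW}, which treats complex powers of
positive elliptic symbols.

\begin{thm}\label{thm:symb}
Let $0\le\rho,\delta\le1$, and let $\sigma\in\S^m_\rd$ satisfy
$\sigma(x,\xi)\ge c\jx^{m-\ell}\I$ with $c>0$. Then $F\mapsto F(\sigma(x,\xi))$ maps
$\F^s_\theta$ continuously into $\S^\mu_{\rho',\delta'}$. If $\sigma$ is independent
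of $x$, then $F(\Op\sigma)=\Op F(\sigma)\in\Psi^\mu_{\rho',0}$.
\end{thm}

\begin{proof}
For $x_0\in\G$, let $H_{x_0}$ be the left-invariant operator with symbol
\[
 \chi(\jx/R)^2\sigma(x_0,\xi)+R^m\big(1-\chi(\jx/R)^2\big).
\]
Let $H$ act on $L^2(\G\times\G)$ by $(Hu)(x_0,\cdot)=H_{x_0}u(x_0,\cdot)$. Then
$R^{m-\ell}\lesssim H\lesssim R^m$. We use the groups $e^{\i\tau R^\rho q_k}$ in the
second variable and $e^{\tau R^{-\delta}Y_j}$ in the first. By the Leibniz rule,
\eqref{eq:comm} and \eqref{eq:cut}, we have $\|D^WH\|\lesssim R^m$. Lemma
\ref{lem:key} gives
\[
 \|\ad_q^\beta Y_{x_0}^\alpha F(H_{x_0})\|\lesssim R^{\mu-\rho'|\beta|+\delta'|\alpha|}.
\]
If $\eps>\rho$, we use the lemma only for $\beta=0$, together with
$\|[q_k,T]\|\le2\|T\|$. By \eqref{eq:comm}, the same bound holds for
$Y_{x_0}^\alpha\D^\beta$ applied to the symbol of $F(H_{x_0})$. This symbol equals
$F(\sigma(x_0,\xi))$ for $R/16\le\jx\le16R$. In view of \eqref{eq:band}, the choice
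$R=\jx$ gives the required estimate for all but finitely many $\xi$. For the
remaining $\xi$ it suffices that $F(\sigma(\cdot,\xi))$ is smooth, which follows from
\eqref{eq:HS}.
\end{proof}

Taking $\sigma=\jx\I$ and $\theta=1-\rho$, we see in particular that
\begin{equation}\label{eq:fJ}
 f\mapsto f(J)\quad\text{is continuous from }\F^s_{1-\rho}\text{ to }\Psi^s_{\rho,0}.
\end{equation}

\subsection{Smooth functions of operators}
If $A$ satisfies \eqref{eq:pos}, we define $F(A)$ by the spectral theorem for its
Friedrichs extension. Since $A$ preserves $C^\infty(\G)$, the operator $F(A)$ maps
$C^\infty(\G)$ continuously into $L^2$.

\begin{thm}\label{thm:main}
Let $0\le\delta\le\rho\le1$ and $\delta+\eps<1$. Let $A\in\Psi^m_\rd$ satisfy
\eqref{eq:pos}, and let $F\in\F^s_\theta$. Then
\[
 F(A)\in\Psi^{\mu+\frac n2(\delta'-\rho')_+}_{\rho',\delta'} .
\]
In particular, $F(A)\in\Psi^\mu_{\rho-\eps,\delta+\eps}$ whenever $\delta<1$ and
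$2\eps\le\rho-\delta$.
\end{thm}

We prove this by comparing $A$, at frequencies of size $R$, with the bounded operator
\[
 H_R=\chi_RA\chi_R+R^m(1-\chi_R^2).
\]
After decreasing $c$ we have $A\ge c$ and $cR^{m-\ell}\le H_R\le CR^m$. We may assume
that $F$ vanishes on $(-\infty,c/2]$. The operator $H_R$ commutes with
$\Pi_{[R/32,32R]}$ and equals $R^m$ on the kernel of this projection. By Proposition
\ref{prop:beals}(2) and \eqref{eq:cut}, it satisfies the assumptions of Lemma
\ref{lem:key} for the groups $e^{\i\tau R^\rho q_k}$ and $e^{\tau R^{-\delta}Y_j}$ on
$L^2(\G)$.

\begin{lem}\label{lem:comp}
Let $B\ge c$ be a self-adjoint operator, possibly depending on $R$, which is defined
on $C^\infty(\G)$ and preserves it. Assume that
\[
 \|(B-H_R)\Pi_{[R/4,4R]}\|=O(R^{-\infty}),\qquad
 \|B^k\Pi_{[1,32R]}\|\le C_kR^{mk}\quad(k\ge1).
\]
Then $\|(F(B)-F(H_R))\varphi_R\|=O(R^{-\infty})$.
\end{lem}

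\begin{proof}
Write $F=F_1+F_2$ with $F_1(\lambda)=F(\lambda)\vartheta(\lambda/R^{m+1})$. On the
support of $F_2$ we have $\lambda\gtrsim R^{m+1}$. Hence $F_2(H_R)=0$ for large $R$,
and for every integer $k\ge s_+$,
\[
 \|F_2(B)\varphi_R\|\lesssim R^{(m+1)(s-k)}\|B^k\varphi_R\|\lesssim R^{(m+1)s-k}.
\]

The functions $F_1$ are bounded in $\F^s_\theta$. For $t\ge c/2$ and $0<|y|\le h$ put
$T=(H_R-z)^{-1}\varphi_R$. By \eqref{eq:k1},
$\|\ad_Y^\alpha T\|\lesssim|y|^{-1}\kappa^{|\alpha|}$ with
$\kappa=R^{\delta'}h/|y|$. Lemma \ref{lem:freq} of the appendix gives
\[
 \|(\I-\Pi_{[R/4,4R]})T\|\lesssim|y|^{-1}R^{-(1-\delta')N}(h/|y|)^{2N}
\]
for every $N$. The range of $T$ lies in that of $\Pi_{[1,32R]}$. So the assumptions on
$B$ imply
\begin{align*}
 \|((B-z)^{-1}-(H_R-z)^{-1})\varphi_R\|&=\|(B-z)^{-1}(B-H_R)T\|\\
 &\lesssim|y|^{-2}R^{m-(1-\delta')N}(h/|y|)^{2N}.
\end{align*}
We apply \eqref{eq:HS} to $F_1$, with $2N+2$ in place of $N$ in \eqref{eq:aa}, and find
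\[
 \|(F_1(B)-F_1(H_R))\varphi_R\|\lesssim
 R^{m-(1-\delta')N}\int_{c/2}^{R^{m+1}}t^sh^{-2}\,\d t .
\]
The integral is bounded by a power of $R$ which does not depend on $N$. Since
$\delta'<1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\sl Part 1.} Put $T_R=F(H_R)\varphi_R$ for $R=1,2,4,\dots$. By \eqref{eq:k2} and
\eqref{eq:cut},
\[
 \|\ad^WT_R\|\lesssim R^{\mu-\rho'a+\delta'b}.
\]
If $\eps>\rho$, we first reduce to commutators $\ad_q^\beta\ad_Y^\alpha$ and estimate
$\ad_q^\beta$ trivially. By Proposition \ref{prop:beals}(1), the sum $\sum T_R$ belongs
to the class in the statement. It remains to show that the sum of the operators
$S_R=(F(A)-F(H_R))\varphi_R$ is smoothing.

\medskip\noindent{\sl Part 2.} We have
$(A-H_R)\Pi_{[R/4,4R]}=(1-\chi_R)A\Pi_{[R/4,4R]}$. Write the projection as
$\sum_{|j|\le2}\varphi_{2^jR}\Pi_{[R/4,4R]}$. By Proposition \ref{prop:beals}(2), Lemma
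\ref{lem:freq} applies to $A\varphi_{2^jR}$ with $\kappa=R^\delta$. It shows that the
norm of this operator is $O(R^{-\infty})$. Also, $A^k$ has Sobolev order $mk$. Thus
Lemma \ref{lem:comp} applies to $B=A$ and gives $\|S_R\|=O(R^{-\infty})$. Applying it to
$\overline F$ and taking adjoints, we also get
\[
 \|\varphi_{R'}(F(A)-F(H_{R'}))\|=O(R'^{-\infty}).
\]
Let $R'\ge2^{10}R$. Then $\varphi_{R'}F(H_R)\varphi_R=0$ and
$\varphi_{R'}F(H_{R'})\varphi_R=0$, so that $\|\varphi_{R'}S_R\|=O(R'^{-\infty})$.
Consequently $\|\varphi_{R'}S_R\|=O(\max\{R,R'\}^{-\infty})$ for all $R$ and $R'$. Hence
$\sum S_R$ maps $H^{-t}$ to $H^t$ for every $t$, and so it is smoothing.
\end{proof}

\begin{rem}
Let $A=1+\sum V_j^*V_j$, where the $V_j$ are smooth real vector fields whose brackets
of length at most $k$ span the tangent space everywhere. By \cite{RS}, \eqref{eq:pos}
holds with $m=2$ and $\ell=2-2/k$. Let $F\in\F^s_0$. For $k=2$ and arbitrary $V_j$,
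Theorem \ref{thm:main} gives $F(A)\in\Psi^{\max\{s,2s\}}_{1/2,1/2}$. For any $k$ and
left-invariant $V_j$, Theorem \ref{thm:symb} gives
$F(A)\in\Psi^{\max\{2s/k,2s\}}_{1/k,0}$; compare \cite{RTW,CR}.
\end{rem}

\section{Optimality}\label{sec:opt}

In this section $\G$ is connected and $m>0$. We take
$\Lambda=\{|\arg(-\lambda)|\le\pi/4\}$ and a small disc in $\Omega$.

Most of the examples are built from one function. Let $\xi_1$ be a non-trivial
irreducible representation with a unit highest weight vector $v$, and put
$p(x)=(\xi_1(x)v,v)$. We may assume that $p$ is a linear combination of the $q_k$. Let
$\xi_N$ be the irreducible representation generated by $v_N=v^{\otimes N}$, and put
$R_N=\langle\xi_N\rangle$. Then
\[
 p^N=(\xi_Nv_N,v_N),\qquad |p|\le p(e)=1,\qquad\|p^N\|^2=1/d_{\xi_N}.
\]
By Weyl's formula, $d_{\xi_N}$ is a polynomial in $N$. By the formula for the Casimir
eigenvalue, $R_N$ is strictly increasing and $R_{N+1}-R_N\to c_0>0$.

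Fix $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$, $\psi(0)=1$ and sufficiently small
support. Put
\[
 K=\lceil N^\rho\rceil,\qquad\psi_{N,k}=\psi\big((J-R_{N+kK})/K\big).
\]
For fixed $N$ these operators have disjoint spectral supports. Sums over $N$ run over
a sufficiently sparse sequence of large integers. By \eqref{eq:fJ} and
\eqref{eq:band}, for fixed $k$ we have
\begin{equation}\label{eq:glue}
 \sum_Nf_N\psi_{N,k}\in\Psi^0_\rd\qquad\text{if }\
 |Y^\alpha f_N|\le C_\alpha N^{\delta|\alpha|}.
\end{equation}

\subsection{The range of $\rho$ and $\delta$}

\begin{thm}\label{thm:range}
Let $0\le\rho,\delta\le1$, with $\rho<\delta$ or $\delta=1$. Then there is an
$A\in\Psi^m_\rd$ which is sectorial with loss $0$ and has
$A^{-1}\notin\Psi^{-m}_\rd$.
\end{thm}

\begin{proof}
By a Neumann series, $(\I+B)J^m$ is sectorial with loss $0$ whenever $\|B\|$ is small.
Below, $c>0$ is a small constant.

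\medskip\noindent{\sl Part 1.} Let $\rho<\delta_0<\delta$, and let
$Q\asymp N^{\delta_0-\rho}$ be a power of two. Take Rudin--Shapiro signs
$\omega_1,\dots,\omega_Q$ \cite{Rudin}. The polynomial
$V_N(w)=Q^{-1/2}\sum_k\omega_kw^{kK}$ is then bounded by $\sqrt2$ on the unit disc. Put
\[
 B_1=\sum_NV_N(p)\psi_{N,0},\qquad B_2=\sum_N\sum_{k=1}^Q\omega_k\psi_{N,k},\qquad
 A_\pm=(\I+cB_1)(\I\pm cB_2)J^m .
\]
Bernstein's inequality and \eqref{eq:glue} give $B_1\in\Psi^0_{\rho,\delta_0}$, while
$B_2\in\Psi^0_{\rho,0}$ is left-invariant. So $A_\pm\in\Psi^m_\rd$. Since $QK=o(N)$,
the terms of $B_1$ have orthogonal ranges by \eqref{eq:band}. Hence $\|B_1\|\le\sqrt2$,
and $A_\pm$ are sectorial with loss $0$. From $B_1^2p^N=0$ we compute
\[
 (A_+^{-1}-A_-^{-1})p^N=\frac{2c^2}{1-c^2}\,Q^{-1/2}\sum_{k=1}^QR_{N+kK}^{-m}\,p^{N+kK}.
\]
At $x=e$ this has size $Q^{1/2}N^{-m}$. For any operator $T$ we have
$|Tp^N(e)|\le\|\sigma_T(e,\xi_N)\|$. So at least one of $A_\pm^{-1}$ is not of order
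$-m$.

\medskip\noindent{\sl Part 2.} It remains to treat $\rho=\delta=1$. Let $N$ run over
$N_j=8^jN_0$, with $N_0$ large, and put $B=\sum_Np^{7N}\psi_{N,0}\in\Psi^0_{1,1}$. By
\eqref{eq:band}, the range of the term with index $N$ has frequencies in
$[5c_0N,9c_0N]$. So $\|B\|\le1$. For $A=(\I+cB)J^m$ we get
\[
 A^{-1}p^{N_0}=\sum_{j\ge0}(-c)^jR_{N_j}^{-m}p^{N_j}.
\]
The norms of these terms decay only like a power of $N_j$. Hence $A^{-1}p^{N_0}$ is not
smooth, and $A^{-1}\notin\Psi^\infty_{1,1}$.
\end{proof}

Next we show that the hypothesis of \cite{RW} is not sufficient when $\rho=\delta$.

\begin{prop}\label{prop:param}
Let $0\le\rho<1$. There is an $A\in\Psi^m_{\rho,\rho}$ with a parameter-elliptic symbol
such that $A+S-\lambda:H^m\to L^2$ is not invertible for any $\lambda\in\C$ and any
smoothing operator $S$.
\end{prop}

\begin{proof}
Let $w=p^K$, $(\omega_0,\omega_1,\omega_2)=(1,1,-1)$ and $V=1+w-w^2$. By the maximum
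principle, $|V|\le\sqrt5$. Put
\[
 B=-\frac13\sum_N\sum_{k=0}^2\omega_kV\,\overline w^{\,k}\psi_{N,k},\qquad A=(\I+B)J^m .
\]
The symbol of $B$ is scalar, with modulus at most $\sqrt5/3<1$. So $\sigma_A$ is
parameter-elliptic. For $u_N=Vp^N$ we have $Bu_N=-\frac13(1+|w|^2+|w|^4)u_N$. Since
$K=o(N)$, it follows that
\[
 \|(\I+B)u_N\|^2\le5\int_\G(1-|w|^4)|p|^{2N}\,\d x
 =5\big(\|p^N\|^2-\|p^{N+2K}\|^2\big)=o(\|u_N\|^2).
\]
Thus $f_N=J^{-m}u_N$ satisfies $\|(A+S-\lambda)f_N\|=o(\|f_N\|_m)$.
\end{proof}

\subsection{The type and the order}
The order $\mu$ is attained by powers of $J^m$ or of $J^{m-\ell}$. We now turn to the
type.

\begin{thm}\label{thm:type}
Let $0\le\delta\le\rho\le1$ and $0\le\rho'',\delta''\le1$. Fix $m$, $\ell$, $s$ and
$\theta$.
\begin{enumerate}
\item Let $\delta+\eps<1$. Suppose that $F(A)\in\Psi^\infty_{\rho'',\delta''}$ for all
$F\in\F^s_\theta$ and all $A\in\Psi^m_\rd$ satisfying \eqref{eq:pos}. Then
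$\rho''\le(\rho-\eps)_+$ and $\delta''\ge\delta+\eps$.
\item Let $0<\ell<\min\{m,\rho,1-\delta\}$. Suppose that
$A^{-1}\in\Psi^\infty_{\rho'',\delta''}$ for all $A\in\Psi^m_\rd$ which are sectorial
with loss $\ell$. Then $\rho''\le\rho-\ell$ and $\delta''\ge\delta+\ell$.
\end{enumerate}
\end{thm}

If $\delta<1$ and $2\eps>\rho-\delta$, then (1) forces $\delta''>\rho''$. Here we
decrease $\ell$ and $\theta$, if necessary, to arrange that $\delta+\eps<1$. So the
condition $2\eps\le\rho-\delta$ in \eqref{eq:i2} is necessary.

\begin{proof}
{\sl Part 1.} Let $R=R_N$ run over a sparse sequence. We choose $F$, steps $d=d_R$, and
functions $g_R$ with $\Re g_R\ge R^{m-\ell}$ and $|g_R^{(k)}|\le C_kR^m$.

In case (2) we put $\eps=\ell$, $F(\lambda)=1/\lambda$, $d=R^{-\ell}$ and
$g_R(t)=R^{m-\ell}+\i R^m\arctan t$. Then
\begin{equation}\label{eq:m2}
 R^{m-\ell}F(g_R(td))\to(1+\i t)^{-1}\qquad\text{locally uniformly in }t .
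\end{equation}

In case (1) put $\ell_0=\ell$ if $\theta\le\frac12$, and $\ell_0=0$ otherwise. Then
$\eps=\ell_0/2+\theta(m-\ell_0)$. Let $\omega(t)=t^2/(1+t^2)$, and let
$t_R\asymp R^{-\ell_0/2}$ be the positive solution of $\omega(t_R)=R^{-\ell_0}/2$. Put
\[
 g_R(t)=R^{m-\ell}+R^m\omega(t_R+t),\qquad\nu_R=g_R(0)\asymp R^{m-\ell_0},\qquad
 d=t_R\nu_R^{-\theta}\asymp R^{-\eps}.
\]
We have $\omega'\gtrsim t_R$ on $[t_R,2t_R]$, and $d\le t_R$. So there is a $c_1>0$ with
$\nu_R+c_1\nu_R^{1-\theta}\le g_R(t)\le2R^m$ for $t\ge d$. The sequence $\nu_R$ is
either constant or tends to infinity. Let
$F(\lambda)=\sum\nu^s\psi((\lambda-\nu)/\nu^{1-\theta})$, summed over its distinct
values $\nu$. If the sequence of the $R$ is sparse enough and the support of $\psi$ is
small enough, then $F\in\F^s_\theta$ and
\begin{equation}\label{eq:m1}
 F(g_R(0))=\nu_R^s,\qquad F(g_R(t))=0\quad\text{for }t\ge d .
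\end{equation}

\medskip\noindent{\sl Part 2.} Choose a real $\phi\in C^\infty(\G)$ with
$\phi(\exp\tau Y_1)=\tau$ for small $\tau$. Let $G_R$ be multiplication by
$g_R(R^\delta\phi)$. Put $A_0=(1-\sum\chi_R^2)J^m$ and
\[
 A_1=A_0+\sum_R\chi_R^2\,g_R\big((J-R)/R^\rho\big),\qquad
 A_2=A_0+\sum_R\chi_RG_R\chi_R .
\]
By \eqref{eq:fJ} and Proposition \ref{prop:beals}(1), we have $A_1\in\Psi^m_{\rho,0}$
and $A_2\in\Psi^m_{1,\delta}$. Both operators satisfy
$\Re(A_ju,u)\gtrsim\|u\|_{(m-\ell)/2}^2$. In case (1) they are symmetric, so
\eqref{eq:pos} holds. Both are orthogonal sums of finite matrices, acting on the ranges
of the $\Pi_{[R/32,32R]}$ and on the remaining eigenspaces of $J$. Estimating the
resolvent of each block by its numerical range, we see that in case (2) they are
sectorial with loss $\ell$.

\medskip\noindent{\sl Part 3.} We may assume that $\rho-\eps<1$, since otherwise there
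is nothing to prove about $\rho''$. Write $F(A_1)=f(J)$, and suppose that this operator
lies in $\Psi^{m''}_{\rho'',\delta''}$. The function $(\ad_p^kf(J))p^N$ equals
$p^{N+k}$ times, up to sign, the $k$-th difference of the sequence $f(R_N)$. By
\eqref{eq:comm}, this difference is $O(N^{m''-k\rho''})$.

Let $K'=\lceil C_1R^\rho d\rceil=o(R)$, with $C_1$ a large constant. The $k$-th
difference at $N$ with step $K'$ is a sum of $K'^k$ differences with step one. So it is
$O(R^{m''+k((\rho-\eps)_+-\rho'')})$. On the other hand, for $0\le j\le k$ and large $R$,
\[
 f(R_{N+jK'})=F(g_R(t_j)),\qquad t_j=(R_{N+jK'}-R)/R^\rho .
\]
In case (1) we have $t_0=0$ and $t_j\ge d$ for $j\ge1$. In case (2) we have
$t_j/d\to c_0C_1j$, and the $k$-th difference of $j\mapsto(1+\i c_0C_1j)^{-1}$ is not
zero. By \eqref{eq:m1} or \eqref{eq:m2}, the difference with step $K'$ is at least
$c_kR^{-C}$ in modulus, where $C$ does not depend on $k$. Letting $k\to\infty$ gives
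$\rho''\le(\rho-\eps)_+$.

\medskip\noindent{\sl Part 4.} We may assume that $\delta+\eps>0$. We claim that
\begin{equation}\label{eq:mult}
 \|(F(A_2)-F(G_R))\varphi_R\|=O(R^{-\infty}).
\end{equation}
Lemma \ref{lem:freq} gives $\|(A_2-G_R)\Pi_{[R/4,4R]}\|=O(R^{-\infty})$. In case (1) the
claim follows from Lemma \ref{lem:comp} for $A=A_2$, applied to $B=A_2$ and to $B=G_R$.
In case (2) we apply Lemma \ref{lem:freq} to $G_R^{-1}\varphi_R$, with
$\kappa=R^{\delta+\ell}$ and $t=m$. This gives
$A_2G_R^{-1}\varphi_R=\varphi_R+O(R^{-\infty})$, and the claim follows because
$A_2^{-1}$ is bounded.

Suppose that $F(A_2)\in\Psi^{m''}_{\rho'',\delta''}$. We apply \eqref{eq:mult} to the
vector-valued function $\xi_N(x)v_N$ and obtain
\[
 \sigma_{F(A_2)}(x,\xi_N)v_N-F\big(g_R(R^\delta\phi(x))\big)v_N=O(R^{-\infty})
\]
in $L^2(\G)$. The first derivatives of both terms are polynomially bounded in $R$, so
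this holds uniformly in $x$ as well. Now take the $k$-th difference along
$x=\exp\tau Y_1$ at $\tau=0$, with step $R^{-\delta}d$. For the first term it is
$O(R^{m''+k(\delta''-\delta-\eps)})$. For the second it is at least $c_kR^{-C}$ in
modulus, by \eqref{eq:m1} or \eqref{eq:m2}. Letting $k\to\infty$ gives
$\delta''\ge\delta+\eps$.
\end{proof}

Finally we treat the exceptional case of Theorem \ref{thm:hol}. The idea is to place
the conditional basis example of Baillon and Cl\'ement \cite{BC} inside a matrix symbol.

\begin{prop}\label{prop:su2}
Let $\G=\mathrm{SU}(2)$ and $0<\ell<m$. There is a left-invariant
$A\in\Psi^m_{1/2,0}$, sectorial with loss $\ell$, such that $A^{\i\pi/\log2}$ is
unbounded on $L^2$.
\end{prop}

\begin{proof}
Let $e_0,\dots,e_{2l}$ be the standard orthonormal basis in the representation of spin
$l$, with $e_j$ of weight $l-j$. The symbol $\nu$ defined by $\nu e_j=je_j$ lies in
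$\S^1_{1,0}$. Indeed, it is the difference of $l\I$ and the symbol of a complex vector
field. We apply Theorem \ref{thm:symb} to $1+\nu$, with $m=\ell=1$ and $s=\theta=0$. It
shows that the projection $P_j$ onto $e_j$ lies in $\S^0_{1/2,0}$.

Write the left-invariant lowering operator as $X=\sum c_iY_i$, where the $c_i$ are
coefficients of the adjoint representation. Since $Y_i$ commutes with $\Op P_j$, we have
\[
 [X,\Op P_j]=\sum_i[c_i,\Op P_j]Y_i\in\Psi^{1/2}_{1/2,0}.
\]
The symbol of $[X,\Op P_j]\Op P_j$ maps $e_j$ to $\sqrt{(j+1)(2l-j)}\,e_{j+1}$ and
annihilates the other basis vectors. We divide by this scalar and take products and
adjoints. It follows that every fixed matrix acting on $e_0,\dots,e_{k-1}$, extended by
zero, agrees for large $l$ with a symbol in $\S^0_{1/2,0}$.

Let $(f_j)$ be a conditional Schauder basis of a Hilbert space. Choose integers
$0<n_1<n_2<\cdots$ such that the map $f_j\mapsto(-1)^{n_j}f_j$ is unbounded. Identify
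the span of $f_1,\dots,f_k$ isometrically with that of $e_0,\dots,e_{k-1}$, and define
$T_k$ on it by $T_kf_j=2^{n_j}f_j$. Put
\[
 \sigma_A(\xi)=\jx^{m-\ell}\Big(\I+\sum_k\chi(\jx/s_k)\big((T_k-\I)\oplus0\big)\Big).
\]
Since $\ell>0$, the sum converges in $\S^\ell_{1/2,0}$ if $s_k\to\infty$ fast enough. So
$A\in\Psi^m_{1/2,0}$. Each $\sigma_A(\xi)$ is the orthogonal sum of $\jx^{m-\ell}\I$ and
a matrix which is diagonal in the $f_j$, with non-decreasing eigenvalues at least
$\jx^{m-\ell}$. The partial sum projections of the basis are uniformly bounded, so
summation by parts gives
\[
 \|(\sigma_A(\xi)-\lambda)^{-1}\|\lesssim\big(\jx^{m-\ell}+|\lambda|\big)^{-1},
 \qquad\lambda\in\Omega .
\]
Thus $A$ is sectorial with loss $\ell$. Where $\chi(\jx/s_k)=1$, the symbol of
$A^{\i\pi/\log2}$ acts on $f_1,\dots,f_k$ by the signs $(-1)^{n_j}$, up to a common
factor of modulus one. Hence this symbol is unbounded.
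\end{proof}

\section{G\aa{}rding inequality}\label{sec:gar}

Let $\delta<\rho$. For positive elliptic symbols the G{\aa}rding inequality was proved in
\cite[Corollary 6.2]{RW}. The sharp G{\aa}rding inequality states that
\begin{equation}\label{eq:sharp}
 \Re(Bu,u)\ge-C\|u\|^2_{(m-(\rho-\delta))/2}\qquad
 \text{if }B\in\Psi^m_\rd\text{ and }\sigma_B\ge0 .
\end{equation}
It is due to Ruzhansky and Turunen \cite{RTG} for type $(1,0)$, and to Cardona, Federico
and Ruzhansky \cite{CFR} in general. Suppose that $\sigma_B\ge c\jx^{m-\ell}$ with
$\ell<\rho-\delta$. Then \eqref{eq:sharp} implies that $\frac12(B+B^*)+C$ satisfies
\eqref{eq:pos} for large $C$. The two results below show that this fails in general for
$\ell=\rho-\delta$.

\begin{prop}
Let $\G$ be connected, $0\le\rho<1$ and $m>0$. There is an $A\in\Psi^m_{\rho,\rho}$ with
$\sigma_A\ge\frac1{20}\jx^m$ such that $\Re(Au,u)$ is not bounded below on the smooth
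functions with $\|u\|=1$.
\end{prop}

\begin{proof}
In the notation of Section \ref{sec:opt}, put
\[
 B=\sum_N(1-\Re p^K)\psi_{N,1},\qquad A=(B+\tfrac1{20})J^m,\qquad
 u_N=p^N+\tfrac14p^{N+K}.
\]
Then $B\in\Psi^0_{\rho,\rho}$ and $\sigma_B\ge0$. Distinct powers of $p$ are orthogonal,
so $(Bu_N,u_N)=-\frac1{16}\|p^{N+K}\|^2$. Since $K=o(N)$ and $B$ is bounded, we obtain
\[
 \Re(Au_N,u_N)=R_N^m\Big(\frac1{20}-\frac1{17}+o(1)\Big)\|u_N\|^2 . \qedhere
\]
\end{proof}

For scalar symbols of type $(1,0)$ on $\R^n$, the Fefferman--Phong inequality \cite{FP}
doubles the gain in \eqref{eq:sharp}. For matrix symbols there is no improvement at all.

\begin{thm}\label{thm:FP}
Assume that the Lie algebra of $\G$ is not abelian. Then there is a second order
differential operator $A$ with smooth coefficients and with $\sigma_A(x,\xi)\ge0$ for
all $x$ and $\xi$, such that the inequality $\Re(Au,u)\ge-C\|u\|_t^2$ fails for every
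$t<\frac12$ and every $C$.
\end{thm}

\begin{proof}
Choose elements $X,Y$ of the Lie algebra with $[X,Y]\ne0$, and put $Y_x=\Ad(x^{-1})Y$.
We regard $X$ as a left-invariant vector field. Let $\widetilde Y$ be the
right-invariant vector field defined by $Y$. The symbols of $X^2$ and $\widetilde Y^2$
are $\d\xi(X)^2$ and $\xi(x)^*\d\xi(Y)^2\xi(x)=\d\xi(Y_x)^2$. Let $Z$ be the real vector
field with symbol $\d\xi([X,Y_x])$, and put
\[
 A=-X^2-\widetilde Y^2-\i Z .
\]
The matrices $\d\xi(X)$ and $\d\xi(Y_x)$ are skew-Hermitian. Therefore
\[
 \sigma_A(x,\xi)=\big(\d\xi(X)+\i\,\d\xi(Y_x)\big)^*\big(\d\xi(X)+\i\,\d\xi(Y_x)\big)\ge0 .
\]

The vector fields $X$ and $\widetilde Y$ commute. Moreover, $X$, $\widetilde Y$ and $Z$
are linearly independent at $e$, because $[X,Y]$ is orthogonal to $X$ and $Y$. So near
$e$ there are coordinates in which $X=\partial_1$ and $\widetilde Y=\partial_2$. Hence
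there is a real smooth function $\phi$ with $X\phi=\widetilde Y\phi=0$ and $Z\phi\le-1$
near $e$. Let $\zeta\ne0$ be a real smooth function supported there, and put
$u=\zeta e^{\i\tau\phi}$. Then
\[
 \Re(Au,u)=\|X\zeta\|^2+\|\widetilde Y\zeta\|^2+\tau\int_\G\zeta^2Z\phi\,\d x
 \le C-\tau\|\zeta\|^2 .
\]
On the other hand, $\|u\|_t^2=O(\tau^{2t_+})$. Letting $\tau\to\infty$ completes the
proof.
\end{proof}

The same functions $u$ show that $A+cJ$ is not bounded below for small $c>0$, although
its symbol is at least $c\jx$.

\section{Appendices}\label{sec:app}

\subsection{Localisation in space}

\begin{lem}\label{lem:space}
Let $T$ be a smoothing operator, and let $0<r_1,r_2\le1$.
\begin{enumerate}
\item If $\|\ad^WT\|\le r_1^ar_2^{-b}$ for $|W|\le3n$, then
$\|\sigma_T(x,\xi)\|\le C\max\{1,r_1/r_2\}^{n/2}$.
\item If $\|Y^\alpha\D^\beta\sigma_T\|\le r_2^{|\beta|-|\alpha|}$ for
$|\alpha|+|\beta|\le3n$, then $\|T\|\le C$.
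\end{enumerate}
The constant $C$ depends only on $\G$ and $\eta$.
\end{lem}

\begin{proof}
Fix $x_0\in\G$ and $0<r\le1$. Let $B_r$ be the ball $|q(x)-q(x_0)|<r$, and put
\[
 w=\big(1+r^{-2}|q(x)-q(x_0)|^2\big)^n .
\]
Since $\eta$ is an embedding, $|B_r|\asymp r^n$ and $\|w^{-1}\|^2\lesssim r^n$. The
function $w$ is a polynomial $P$ of degree $2n$ in $(q-q(x_0))/r$, and
$|\partial^\beta P|\lesssim P$. We expand $w$ by Taylor's formula in the kernel of $Sw$.
For any operator $S$ this gives
\begin{equation}\label{eq:weight}
 \|w^{-1}Sw\|\lesssim\sum_{|\beta|\le2n}r^{-|\beta|}\|\ad_q^\beta S\| .
\end{equation}
We also use the rescaled Sobolev inequality for functions with values in a Hilbert space,
\begin{equation}\label{eq:sob}
 \sup_{B_{r_2}}|f|^2\lesssim r_2^{-n}\sum_{|\alpha|\le n}r_2^{2|\alpha|}
 \int_{B_{2r_2}}|Y^\alpha f|^2 .
\end{equation}

For (1) take $r=\max\{r_1,r_2\}$, and let $u(x)=\xi(x)v$ with a unit vector $v$. Then
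$|u|=1$ and $|(\ad_Y^\alpha T)u|=|Y^\alpha\sigma_T(\cdot,\xi)v|$ pointwise. By
\eqref{eq:weight}, for $|\alpha|\le n$,
\[
 r_2^{2|\alpha|}\int_{B_{2r}}|Y^\alpha\sigma_T(x,\xi)v|^2\,\d x
 \lesssim\|w^{-1}u\|^2\lesssim r^n .
\]
Now \eqref{eq:sob} gives $|\sigma_T(x_0,\xi)v|^2\lesssim(r/r_2)^n$.

For (2) take $r=r_2$, and let $T_z$ be the left-invariant operator with symbol
$\sigma_T(z,\cdot)$. By \eqref{eq:comm} and \eqref{eq:weight}, we have
$r^{|\alpha|}\|w^{-1}Y_z^\alpha T_zu\|\lesssim\|w^{-1}u\|$ for $|\alpha|\le n$. Since
$Tu(x)=T_xu(x)$, the inequality \eqref{eq:sob} in the variable $z$ yields
\[
 \int_{B_r}|Tu|^2\,\d x\lesssim\|w^{-1}u\|^2 .
\]
Integrating over $x_0$ gives $r^n\|Tu\|^2\lesssim r^n\|u\|^2$.
\end{proof}

\subsection{Localisation in frequency}

\begin{lem}\label{lem:freq}
Let $R\ge1$, $N\ge1$ and $\kappa>0$. Let $T=T\Pi_{[R/2,2R]}$ be a smoothing operator
with $\|\ad_Y^\alpha T\|\le\kappa^{|\alpha|}$ for all products of $|\alpha|\le2N$ of the
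fields $Y_j$. Then, for $0\le t\le N$,
\[
 \|J^t(\I-\Pi_{[R/4,4R]})T\|\le C_NR^t\Big(\frac\kappa R+\frac{\kappa^2}{R^2}\Big)^N .
\]
\end{lem}

\begin{proof}
The $Y_j$ commute with $J$, and $\|\Pi_{[R/2,2R]}Y_j\|\le2R$. Iterating \eqref{eq:lap}
therefore gives $\|\ad_\L^NT\|\lesssim(\kappa R+\kappa^2)^N$.

Let $I$ be a bounded interval whose square has distance $d>0$ from $[R^2/4,4R^2]$. Let
$S=\Pi_IS\Pi_{[R/2,2R]}$, and put $B=J^2-\frac{17}8R^2$. Then
\[
 \big(\tfrac{15}8R^2+d\big)\|S\|\le\|BS\|\le\|[\L,S]\|+\tfrac{15}8R^2\|S\|,
\]
so that $\|S\|\le d^{-1}\|[\L,S]\|$. By iteration,
$\|\Pi_IT\|\le d^{-N}\|\ad_\L^NT\|$. We apply this to $I=[1,R/4)$, where
$d\gtrsim R^2$, and to $I=(2^jR,2^{j+1}R]$ with $j\ge2$, where $d\gtrsim4^jR^2$. Summing
over $j$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:beals}}
For (1) we apply Lemma \ref{lem:space}(1) to $\ad^WT_R$, with $r_1=R^{-\rho}$ and
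$r_2=R^{-\delta}$. It gives
\[
 \|\sigma_{\ad^WT_R}(x,\xi)\|\lesssim R^{m+\frac n2(\delta-\rho)_+-\rho a+\delta b}.
\]
By \eqref{eq:band}, this symbol vanishes unless $\jx\asymp R$, with constants depending
on $W$. So for each $\xi$ only boundedly many $R$ contribute to the sum, and (1) follows.

For (2), the symbol of $T_R$ is $\sigma_A(x,\xi)\psi(\jx/R)$. The Leibniz rule,
\eqref{eq:band}, \eqref{eq:comm} and \eqref{eq:cut} give
\[
 \|Y^\alpha\D^\beta\sigma_{\ad^WT_R}\|\lesssim
 R^{m-\rho a+\delta b}R^{-\rho|\beta|+\delta|\alpha|}.
\]
Since $\delta\le\rho$, Lemma \ref{lem:space}(2) applies with $r_2=R^{-\delta}$.

For (3), suppose first that $A\in\Psi^m_\rd$. Then
$\ad^WA\in\Psi^{m-\rho a+\delta b}_\rd$, so it suffices to show that $A$ has Sobolev
order $m$. By (2), the operators $\Pi_{[R/4,4R]}A\varphi_R$ have norm $O(R^m)$. Their
spectral supports have bounded overlap on both sides, so their sum has Sobolev order $m$.
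Since $\delta<1$, Lemma \ref{lem:freq} with $\kappa=R^\delta$ shows that the remaining
terms $(\I-\Pi_{[R/4,4R]})A\varphi_R$ are $O(R^{-\infty})$ as maps from $H^{-t}$ to
$H^t$, for every $t$.

Conversely, suppose that the commutators have the stated Sobolev orders. The operators
$\ad^W\varphi_R$ have range in frequencies of size $R$. Hence \eqref{eq:cut} and the
Leibniz rule show that $T_R=A\varphi_R$ satisfies \eqref{eq:dy}. By (1),
$A\in\Psi^m_\rd$. \qed

\end{document}
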